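\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem}
\usepackage[hmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\setenumerate[1]{label=(\roman*)}
\renewcommand{\refname}{Bibliography}

\title{Complete classification and stability of the traveling waves\\ of the quadratic Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

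\begin{document}
\maketitle

\begin{abstract}
We list all the traveling waves in $L^3$, equilibria included, of the quadratic Szeg\H{o} equation
\[i\partial_tu=2J\Pi(|u|^2)+\bar Ju^2,\]
and we determine which of those in $BMO\cap H^s$ are orbitally stable in $H^s$, for every $s\ge0$. A nonzero wave is stable if and only if $s=1/2$ and the wave is either a rational function of degree at most one or of the form $\lambda z/(1-pz^2)$. This answers a question of Thirouin and corrects one of his statements. We also characterize the rational solutions whose Sobolev norms grow exponentially, and prove that their initial data are dense.
\end{abstract}

\section{Introduction}

This paper is concerned with the quadratic Szeg\H{o} equation
\begin{equation}\label{quad}
i\partial_tu=2J\Pi(|u|^2)+\bar Ju^2,\qquad J=J(u):=\int_\T|u|^2u .
\end{equation}
Here $\T$ carries its normalized Lebesgue measure, $(f|g)=\int_\T f\bar g$, and $\Pi$ is the projector onto nonnegative Fourier modes. A subscript $+$ denotes functions with only such modes, which we also view as holomorphic functions of $z$ in the unit disc. The equation conserves $|J|$, the mass $Q(u)=(u|u)$ and the momentum $M(u)=(Du|u)$, where $D=z\partial_z$.

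Equation \eqref{quad} was introduced by Thirouin \cite{T1} as a companion to the cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG1,GG2,GG3}. He found a Lax pair and constructed a global flow on $BMO_+$ which preserves every $H^s$. In \cite{T2} he studied the \emph{traveling waves}, that is, the functions $v$ such that $e^{-i\omega t}v(ze^{-ict})$ is a solution for some $\omega,c\in\R$. Equivalently,
\begin{equation}\label{trav}
\omega v+cDv=2J(v)\Pi(|v|^2)+\overline{J(v)}\,v^2 .
\end{equation}
The main theorem of \cite{T2} solves \eqref{trav} under two restrictions: $v\in H^{1/2}_+$, and $v$ is not an \emph{equilibrium}, that is, $J(v)\ne0$. Our first result removes both. We work in $L^3_+$, the largest Lebesgue space on which $J$ is defined.

\begin{thm}[Classification of traveling waves]\label{class}
A nonzero $v\in L^3_+$ is a traveling wave if and only if it has one of the following forms, where $\lambda\in\C\setminus\{0\}$, $0<|p|<1$ and $N\ge1$:
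\begin{enumerate}
\item $v=\dfrac{\lambda}{1-pz^N}$;
\item $v=-\lambda\dfrac{1+|p|^2}{1-|p|^2}+\dfrac{\lambda}{1-pz^N}$;
\item $v=\lambda\,\Pi(\mathbbm 1_{\mathcal B})$, where $\mathcal B\subseteq\T$ is a Borel set of positive measure;
\item $v=f-\dfrac{J(f)}{r^2+2Q(f)}$, where $f$ is any nonzero element of $L^3_+$ with $f(0)=0$, and $r$ is the real root of $r^3+2Q(f)r=|J(f)|$.
\end{enumerate}
The equilibria are the functions \emph{(iv)}.
\end{thm}

Families (i) and (ii), together with the constants, are the waves of \cite[Theorem 1]{T2}, a result which we use. Family (iii) was found in $BMO_+$ in the same paper, and equilibria were described there only in degree one. The proof of Theorem \ref{class} is short. Most of our work goes into deciding which of these waves are stable.

Let $\cT(v)=\{e^{i\theta}v(e^{i\gamma}z)\mid(\theta,\gamma)\in\T^2\}$. We call $v\in BMO_+\cap H^s$ \emph{$H^s$-orbitally stable} if $\sup_{t\in\R}\dist_{H^s}(u(t),\cT(v))\to0$ when the datum $u(0)\in BMO_+\cap H^s$ tends to $v$ in $H^s$.

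\begin{thm}[Classification of stable waves]\label{stab}
Let $s\ge0$ and let $v\in BMO_+\cap H^s$ be a nonzero traveling wave. Then $v$ is $H^s$-orbitally stable if and only if $s=1/2$ and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $v$ is a rational function of degree at most $1$;
\item $v=\dfrac{\lambda z}{1-pz^2}$ with $\lambda\ne0$ and $0<|p|<1$.
\end{enumerate}
\end{thm}

The $H^{1/2}$-stability of the ground states $\lambda/(1-pz)$, $|p|<1$, is \cite[Corollary 1.2]{T2}. The stability of (i) for $N\ge2$ is posed there as an open question, and Theorem \ref{stab} answers it negatively. The waves (ii) are stated in \cite[Proposition 1.3]{T2} to be unstable in $H^{1/2}$ for all $N$. This is incorrect for $N=1$, and Remark \ref{error} locates the mistake. It is true for $N\ge2$, but the proof in \cite{T2} rests on the case $N=1$, so a new one is needed. The exceptional waves (b) are equilibria. They are also traveling waves of the cubic Szeg\H{o} equation, for which they are unstable \cite[Theorem 7.1]{GG2}.

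The case $s>1/2$ of Theorem \ref{stab} follows from a result of independent interest. In \cite{T3}, Thirouin attached a conservation law $\ell_k$ to each singular value $\sigma_k$ of the shifted Hankel operator of $u$ (see Section \ref{prelim}). By a rational function we mean one with no pole in the closed unit disc.

\begin{thm}[Exponential growth is dense]\label{growth}
Let $u$ be a solution of \eqref{quad} with rational datum. If $J\ne0$ and $\ell_k=0$ for some $\sigma_k>0$, then for every $s>1/2$ there is $C>0$ such that
\[C^{-1}e^{|t|/C}\le\|u(t)\|_{H^s}\le Ce^{C|t|},\qquad t\in\R .\]
Otherwise $u$ is bounded in every $H^s$. The data of the first kind are dense in $C^\infty_+$.
\end{thm}

The upper bound is \cite[Theorem 1]{T1}, and boundedness when no such $\ell_k$ vanishes is \cite[Corollary 1.3]{T3}. The lower bound and the density are new. Exponentially growing solutions had been characterized for $u=b+cz/(1-pz)$ in \cite{T1}, and on one further manifold of degree two in \cite{T3}, following Xu's work \cite{Xu} on a perturbed cubic equation. The classification in higher degree, and the possibility of polynomial or intermittent growth, are left open in \cite{T3}. Theorem \ref{growth} settles both for rational data. By Baire's theorem, it also shows that a generic smooth solution is unbounded in every $H^s$, $s>1/2$.

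As in \cite{GG2}, we produce instability by splitting a multiple singular value. Instead of action-angle coordinates, we use a $2\times2$ linear system found in \cite{T3}. Near an equilibrium $J$ is small and rotates quickly, and we treat this system by classical averaging. For Theorem \ref{growth} we attach a hyperelliptic curve to it, as in finite-gap theory \cite{Mum}, and show that all the branch points are real.

Section \ref{prelim} collects the facts we need on Hankel operators, and Section \ref{secclass} proves Theorem \ref{class}. Section \ref{secstab} proves Theorem \ref{stab} for $s\le1/2$. Section \ref{secgrowth} proves Theorem \ref{growth}.

\section{Notations and preliminaries}\label{prelim}

\subsection{Hankel operators and the Lax pair}

Let $S$ be multiplication by $z$ on $L^2_+$. For $u\in BMO_+$, the operators $H_uh=\Pi(u\bar h)$ and $K_u=S^*H_u=H_uS$ are bounded and antilinear. They are self-adjoint for the real scalar product $\re(\cdot|\cdot)$. We set
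\[w=w_u:=\Pi(|u|^2)=H_uu,\qquad A=A_u:=K_u^2+2Q,\qquad b:=(u|1),\]
and we drop the index $u$ when there is no ambiguity. Then $J=(u|w)$ and
\begin{equation}\label{HK}
K^2=S^*H^2S=H^2-(\cdot|u)u,\qquad w=H^21=K^21+\bar bu .
\end{equation}
The squared Hilbert--Schmidt norm of $K_u$ is $M(u)$. By Kronecker's theorem, $K_u$ has rank $d$ if and only if $u$ is rational of degree $d$.

We write $f^n\wto f$ if $f^n$ is bounded in $BMO$ and converges to $f$ in $L^2$. This holds if $f^n$ converges weakly in $H^{1/2}_+$. It implies convergence in every $L^r$, $r<\infty$. It also implies that $K_{f^n}\to K_f$ and $\chi(K_{f^n}^2)\to\chi(K_f^2)$ strongly, for every continuous $\chi$. By \cite[Theorem 1 and Section 3]{T1}, solutions are continuous in time with values in $H^s$ if their data are in $H^s$. They are bounded in $BMO$ in terms of their data, and the flow at each fixed time is continuous for $\wto$.

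The next statement is a form of \cite[Lemma 3.1]{T3}.

\begin{prop}\label{lax}
Let $u$ be a smooth solution. There are unitary operators $U(t)$, with $U(0)=I$, such that $K_{u(t)}=U(t)K_{u(0)}U(t)^*$ and such that $\tilde u=U^*u$ and $\tilde w=U^*w$ satisfy
\begin{equation}\label{lin}
\dot{\tilde u}=-iJ\tilde w,\qquad \dot{\tilde w}=i\bar JA_{u(0)}\tilde u .
\end{equation}
In particular $\dot J=-i\Omega J$, where $\Omega:=(Au|u)+\|w\|^2$.
\end{prop}

\begin{proof}
Let $Bh=-i\Pi((\bar Ju+J\bar u)h)$, a skew-adjoint operator. By \cite[Theorem 2]{T2}, we have $\dot K=[B,K]$ and $\dot H=[B,H]+i\bar J(u|\cdot)u$. Equation \eqref{quad} reads $\dot u=Bu-iJw$. Hence $\dot w=Bw+i\bar J(H^2u+Qu)=Bw+i\bar JAu$. It remains to solve $\dot U=BU$.
\end{proof}

\subsection{The spectral theory of \texorpdfstring{$K_u$}{Ku}}

Let $u\in H^{1/2}_+$. We denote the distinct positive eigenvalues of $K^2$ by $\sigma_1^2>\sigma_2^2>\cdots$, and we put $\sigma_\infty=0$. Let $u_k$ and $w_k$ be the projections of $u$ and $w$ onto $F_k=\ker(K^2-\sigma_k^2)$. By \eqref{HK}, $w_\infty=\bar bu_\infty$. Set
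\[\mu_k=\sigma_k^2+2Q,\quad m_k=(u_k|w_k),\quad q_k=\mu_k\|u_k\|^2+\|w_k\|^2,\quad \ell_k=\mu_k\|u_k\|^2-\|w_k\|^2 .\]
For a complex parameter $x$, we write $\mu=x+2Q$ and define, with sums including $k=\infty$,
\[V=\sum_k\frac{\|u_k\|^2}{x-\sigma_k^2}-1,\quad W=\sum_k\frac{\|w_k\|^2}{x-\sigma_k^2}+x+Q,\quad Z=\sum_k\frac{m_k}{x-\sigma_k^2},\quad P=\sum_k\frac{q_k}{x-\sigma_k^2}.\]
We also put $Z^*(x)=\overline{Z(\bar x)}$. Note that $P=W+\mu V$. Related generating functions are used in \cite{T3}.

\begin{lemma}
We have $ZZ^*-VW=x$, and consequently
\begin{equation}\label{Delta}
\Delta:=P^2-4\mu ZZ^*=\Big(2x+2Q-\sum_k\frac{\ell_k}{x-\sigma_k^2}\Big)^2-4\mu x .
\end{equation}
\end{lemma}

\begin{proof}
For large real $x$, let $R=(x-K^2)^{-1}$. By \eqref{HK}, $R':=(x-H^2)^{-1}=R-V^{-1}(R\,\cdot|u)Ru$. Thus $(R'u|u)=-1-1/V$ and $(R'w|w)=W-x-Q-ZZ^*/V$. Since $w=Hu$, we also have $(R'w|w)=x(R'u|u)-Q$. This gives the first identity. The second follows, because the expression in parentheses is $W-\mu V$.
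\end{proof}

By Proposition \ref{lax}, smooth solutions conserve the $\sigma_k$ with their multiplicities, the $\ell_k$, and hence $\Delta$. The same holds in $H^{1/2}_+$. Indeed, smooth approximations of a solution converge strongly at each time, because $M$ is conserved.

For $\sigma_k>0$, let $F_k^\R=\{e\mid Ke=\sigma_ke\}$. An orthonormal basis of this real space is an orthonormal basis of $F_k$ over $\C$. The following lemma can be read off from \cite[Section 3.5]{GG3}, but we give a direct proof.

\begin{lemma}\label{eig}
Let $\sigma_k>0$, and let $j$ be the least order of vanishing at $0$ of an element of $F_k$. There are a unit vector $\phi\in F_k$ and $(\alpha,\beta)\ne(0,0)$ such that
\[u_k=\alpha\phi,\qquad w_k=\beta\phi,\qquad F_k\cap\phi^\perp=\{e\in F_k\mid\hat e(j)=0\}.\]
If $\dim F_k\ge2$, then $e\mapsto\hat e(j)$ maps $F_k^\R$ onto $\C$.
\end{lemma}

\begin{proof}
As $ZZ^*-VW$ has no double pole, $u_k$ and $w_k$ are collinear. So $Y=\{e\in F_k\mid e\perp u,\ e\perp w\}$ has codimension at most $1$ in $F_k$. Let $e\in Y$. By \eqref{HK}, we have $H^2e=\sigma_k^2e$ and $e(0)=0$, so $e=Se'$ with $e'\in F_k$. Hence $\hat e(j)=0$, and therefore $Y=\{e\in F_k\mid\hat e(j)=0\}$. This proves the first claim.

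For $e\in Y$ we also have $(He|1)=(u|e)=0$. Hence $SKe=He=Ke'\in F_k$. This function vanishes to order greater than $j$, so $SKY\subseteq Y$. If $e\mapsto\hat e(j)$ is not onto on $F_k^\R$, then $Y\cap F_k^\R$ spans $Y$, so $KY=Y$. Then $Y$ is a finite-dimensional $S$-invariant space, so $Y=\{0\}$ and $\dim F_k=1$.
\end{proof}

\begin{lemma}\label{comp}
Let $\Psi$ be a Blaschke product of degree $N$ with $\Psi(0)=0$. Then $u\circ\Psi$ has the same $Q$, $\sigma_k$ and $\ell_k$ as $u$, and all multiplicities are multiplied by $N$.
\end{lemma}

\begin{proof}
The space $\mathcal K=L^2_+\ominus\Psi L^2_+$ has dimension $N$ and contains $1$. The map $g\mapsto\bar z\Psi\bar g$ is an antiunitary involution of $\mathcal K$, and $h\otimes g\mapsto(h\circ\Psi)g$ is unitary from $L^2_+\otimes\mathcal K$ onto $L^2_+$. Expanding in powers of $\Psi$ gives $K_{u\circ\Psi}((h\circ\Psi)g)=((K_uh)\circ\Psi)\,\bar z\Psi\bar g$. Thus $K^2_{u\circ\Psi}$, $u\circ\Psi$ and $w_{u\circ\Psi}$ correspond to $K_u^2\otimes I$, $u\otimes1$ and $w_u\otimes1$.
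\end{proof}

\section{Proof of the classification theorem}\label{secclass}

\paragraph{Equilibria.} Write $v=b+f$ with $f(0)=0$. Expanding the integral gives
\begin{equation}\label{Jb}
J(b+f)=(|b|^2+2Q(f))\,b+J(f).
\end{equation}
The map $b\mapsto(|b|^2+2Q(f))b$ is a bijection of $\C$. Hence, for each $f$, exactly one value of $b$ makes $J$ vanish. It is the value in (iv), with $r=|b|$.

\paragraph{Nonzero velocity.} Suppose that $J(v)\ne0$ and $c\ne0$. By \eqref{trav}, $Dv\in L^{3/2}$. Hence $v$ is bounded, and \eqref{trav} then gives $v\in H^1_+$. By \cite[Theorem 1]{T2}, the traveling waves in $H^{1/2}_+$ with $J\ne0$ are exactly the nonzero constants and the functions (i) and (ii). The constants are the case $\mathcal B=\T$ of (iii).

\paragraph{Standing waves.} Suppose that $J(v)\ne0$ and $c=0$. Pairing \eqref{trav} with $v$ gives $\omega Q=3|J|^2$, so $\omega\ne0$. The function $u=\overline{J(v)}\,v/\omega$ satisfies $u=2\Pi(|u|^2)+u^2$. As in \cite{T2}, we take real parts, and find that $\re u$ is almost everywhere a root of $2X^2-X+Q(u)$. The roots $r,r'$ are therefore real. Taking means, we find that $(u|1)/2$ is a root too, say $r$. Therefore
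\[u=2\Pi(\re u-r)=2(r'-r)\Pi(\mathbbm 1_{\{\re u=r'\}}).\]

Conversely, let $g=\Pi(\mathbbm 1_{\mathcal B})$ and $\vartheta=|\mathcal B|$. Then $(g+\bar g)^2=(1+2\vartheta)\mathbbm 1_{\mathcal B}+\vartheta^2$. Applying $\Pi$ yields $2\Pi(|g|^2)+g^2=(1+2\vartheta)g$. Pairing with $g$ shows that $J(g)$ is real and positive, so every multiple of $g$ is a standing wave. This proves Theorem \ref{class}. \qed

\section{Stability and instability of the traveling waves}\label{secstab}

\subsection{The stable waves}

The first lemma reduces stability to the study of a level set of the conservation laws.

\begin{lemma}\label{level}
Let $v$ be rational. Suppose that every $f\in H^{1/2}_+$ close enough to $\cT(v)$, and having the same $Q$, $|J|$, $\Delta$ and singular values (with multiplicities) as $v$, belongs to $\cT(v)$. Then $v$ is $H^{1/2}$-orbitally stable.
\end{lemma}

\begin{proof}
Suppose not. Then for every small $\varepsilon>0$ there are solutions with $u^n(0)\to v$, and times $t_n$, such that $f^n=u^n(t_n)$ is at distance exactly $\varepsilon$ from $\cT(v)$. We may assume that $f^n\to f$ weakly in $H^{1/2}$. It suffices to prove that the convergence is strong, since $f$ then contradicts the hypothesis.

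Let $d$ be the degree of $v$. For small $\varepsilon$, the rank of $K_f$ is at least $d$. Let $\pi$ project onto the span of $d$ orthonormal eigenvectors of $K_f^2$ with positive eigenvalues. Let $\pi_n$ be the spectral projector of $K_{f^n}^2$ for its $d$ largest eigenvalues, counted with multiplicity. By conservation of the singular values, $K_{f^n}(I-\pi_n)\to0$ in Hilbert--Schmidt norm. As $K_{f^n}^2\to K_f^2$ strongly, it follows that $(I-\pi_n)\pi\to0$. The two projectors have the same rank, so $\pi_n\to\pi$. Hence
\[M(f^n)=\|K_{f^n}\pi\|_{HS}^2+o(1)\longrightarrow\|K_f\pi\|_{HS}^2\le M(f),\]
and the convergence is strong.
\end{proof}

\paragraph{Degree one.} Constants and ground states are stable by \cite[Corollary 1.2]{T2}. It remains to treat the equilibria and family (ii). Let $f=b+cz/(1-pz)$ with $c\ne0$, and put $y=Q-|b|^2=|c|^2/(1-|p|^2)>0$. Then
\[|c|^2=y^2/M,\qquad |p|^2=1-y/M,\qquad J=(Q+y)b+Mc\bar p .\]
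Hence $\cT(f)$ is determined by $Q$, $M$, $y$ and $b\bar cp$. Moreover
\begin{equation}\label{g}
|J|\ge|g(y)|,\qquad g(y):=(Q+y)\sqrt{Q-y}-y\sqrt{M-y},
\end{equation}
with equality if and only if $b\bar cp$ is real and nonpositive.

If $J=0$, then $b\bar cp\le0$ and $g(y)=0$. The latter means $(Q+M)y^2=Q^2y+Q^3$, which has a single positive root. So $Q$ and $M$ determine $\cT(f)$, and Lemma \ref{level} applies.

Now let $v$ be of the form (ii) with $N=1$, and let $r=|p|^2$. Multiplying $v$ by a constant, we may assume that $M=1$. Then $Q=1+3r$, the value of $y$ is $y_*=1-r$, and $b\bar cp<0$. We have
\[g'(y)=\frac{Q-3y}{2\sqrt{Q-y}}-\frac{2M-3y}{2\sqrt{M-y}},\qquad g''(y)=\frac{3y-5Q}{4(Q-y)^{3/2}}-\frac{3y-4M}{4(M-y)^{3/2}} .\]
Since $Q-y_*=4r$ and $M-y_*=r$, this gives
\[g(y_*)=\sqrt r\,(3+5r)=|J(v)|,\qquad g'(y_*)=0,\qquad g''(y_*)=\frac{3(1+r)}{16\,r^{3/2}}>0 .\]
By \eqref{g}, a function of degree one near $\cT(v)$ with the same $Q$, $M$ and $|J|$ has $y=y_*$ and $b\bar cp<0$. It therefore lies in $\cT(v)$, and Lemma \ref{level} applies again.

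\begin{rem}\label{error}
The proof of \cite[Lemma 4.1]{T2} starts from the identity $\dot y^2=(g_+(y)^2-|J|^2)(|J|^2-g(y)^2)$, written in expanded form. Here $g_+$ is $g$ with the minus sign between its two terms replaced by a plus. That proof relies on the right-hand side having the nonzero derivative $-64r^7(1+r)^2/(1-r)^9$ at the wave. This derivative is in fact zero, since $|J|=g(y_*)$ and $g'(y_*)=0$.
\end{rem}

\paragraph{The exceptional equilibria.} Let $v=\lambda z/(1-pz^2)$. The operator $K_v$ has rank one on the even functions and rank one on the odd functions, with singular values $|\lambda|/(1-|p|^2)$ and $|\lambda p|/(1-|p|^2)$. These two numbers determine $\cT(v)$. Since $v$ is odd and $w_v$ is even, $Z=0$. The converse also holds.

\begin{lemma}\label{Zzero}
If $u$ has degree $2$, with $\sigma_1>\sigma_2>0$ and $Z=0$, then $u=\lambda z/(1-pz^2)$ for some $\lambda\neq0$ and $0<|p|<1$.
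\end{lemma}

\begin{proof}
By Lemma \ref{eig}, for $k=1,2$, exactly one of $u_k$ and $w_k$ is nonzero. We have $VW=-x$ and $W\ge Q$ on $(\sigma_1^2,\infty)$. So $V$ has no pole at $\sigma_1^2$, which means that $u_1=0$ and $w_1\ne0$.

The function $V$ has as many zeros as poles. These zeros are simple and positive, and they are the positive poles of $W$. If $w_2\ne0$, then $W$ would have two positive poles and $V$ at most one pole. So $w_2=0$, and $V$ has exactly one pole. It follows that $u=u_2$ and $w=w_1$.

The spaces $F_1$ and $F_2$ are lines. Hence $S^*w=Ku\in\C u$ and $(\sigma_2^2+Q)S^*u=Kw\in\C w$. By \eqref{HK}, $0=J=(\sigma_2^2+Q)b$. Thus $u=\alpha zw$ and $w=Q+\beta zu$ for some $\alpha,\beta\in\C$, and $u=\alpha Qz/(1-\alpha\beta z^2)$.
\end{proof}

Let $f$ have the same conserved quantities as $v$. Then $\Delta_f=\Delta_v=P_v^2$ is nonnegative on the real axis. If $P_f$ has $d$ poles, it has $d-1$ positive zeros, and $Z_f$ vanishes at each of them by \eqref{Delta}. But $Z_f$ has at most $d$ poles, all simple, and it is $O(x^{-2})$ at infinity because $J(f)=0$. Hence $Z_f=0$, and $f\in\cT(v)$ by Lemma \ref{Zzero}. By Lemma \ref{level}, $v$ is stable. This proves the ``if'' part of Theorem \ref{stab}.

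\subsection{Solutions that stay close to a wave}

From now on, $v\in BMO_+$ is a nonzero traveling wave.

\begin{defn}
A sequence of smooth solutions $u^n$, bounded in $BMO$ and with $J(u^n)\ne0$, is \emph{trapped} by $v$ if $\sup_t\dist_{L^2}(u^n(t),\cT(v))\to0$.
\end{defn}

Suppose that $v$ is $H^s$-orbitally stable. Then smooth data with $J\neq0$ that are bounded in $BMO$ and tend to $v$ in $H^s$ generate a trapped sequence. Such data exist: take $v(r_nz)$ with $r_n\uparrow1$, and use \eqref{Jb} to adjust the constant term.

Fix a trapped sequence. We drop the index $n$, and $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, \emph{uniformly in $t\in\R$}. To treat equilibria and other waves together, we set
\[\begin{array}{lllll}
\delta=0,&a=-J,&\eta=1,&\kappa=0,&\text{if }J(v)\ne0,\\[1ex]
\delta=1,&a=\dfrac{2(Au|w)}{\Omega},&\eta=\dfrac{|J|^2}{\Omega(v)},&\kappa=\dfrac J\Omega+\dfrac{J^2\bar a}{2\Omega^2},&\text{if }J(v)=0 .
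\end{array}\]
Here $\eta>0$ is constant in time, and $\kappa=o(1)$. In the second case, \eqref{lin} gives $\dot\Omega=i\Omega(\bar Ja-J\bar a)$ and $\dot a=O(|J|)$. Together with $\dot J=-i\Omega J$, this yields $\dot\kappa=-iJ-i|J|^2a/\Omega+O(|J|^3)$. So in both cases
\begin{equation}\label{kappa}
\dot\kappa+iJ=-i\eta\,(a+o(1)),\qquad \kappa\bar J=\eta\,(\delta+o(1)).
\end{equation}
With \eqref{lin} we obtain the averaged system
\begin{equation}\label{av}
\begin{aligned}
\tfrac d{dt}(\tilde u-\kappa\tilde w)&=-i\eta\,\big[(\delta+o(1))A\tilde u-(a+o(1))\tilde w\big],\\
\tfrac d{dt}(\tilde w-\bar\kappa A\tilde u)&=-i\eta\,A\big[(\bar a+o(1))\tilde u-(\delta+o(1))\tilde w\big].
\end{aligned}
\end{equation}

For a real continuous function $\chi$, write $\chi$ also for $\chi(K^2)$, and consider the pairs of functionals
\begin{align}
f&=(\chi u|w),&f'&=2\delta(\chi Au|w)-a\big[(\chi Au|u)+(\chi w|w)\big],\label{f1}\\
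f&=(\chi u|Ku),&f'&=2(\chi(\delta Au-aw)|Ku),\label{f2}\\
f&=(\chi w|Kw),&f'&=2(\chi A(\bar au-\delta w)|Kw).\label{f3}
\end{align}
They are all continuous for $\wto$. When $u$ is replaced by $e^{i\theta}u(e^{i\gamma}z)$, both members of the three pairs are multiplied by $e^{i\theta}$, $e^{i(\theta-\gamma)}$ and $e^{-i(\theta+\gamma)}$ respectively. By \eqref{av}, each pair satisfies
\begin{equation}\label{ff}
\tfrac d{dt}(f+o(1))=-i\eta\,(f'+o(1)).
\end{equation}

Take two pairs from the same line. The functional $f_1'\bar f_2-f_1\bar f_2'$ is constant on $\cT(v)$, so along the sequence it equals its value at $v$ up to $o(1)$. By \eqref{ff}, the derivative of the bounded function $f_1\bar f_2+o(1)$ is $-i\eta$ times this value, up to $o(\eta)$. The value must therefore be zero. We have shown:
\begin{equation}\label{ratio}
\parbox{0.85\textwidth}{\emph{On each of the lines \eqref{f1}--\eqref{f3}, either $f(v)=0$ for all $\chi$, or there is a real number $\omega$ such that $f'(v)=\omega f(v)$ for all $\chi$.}}
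\end{equation}

Define two measures on $[0,\infty)$ by $\int\chi\,dm=(\chi v|w_v)$ and $\int\chi\,dq=(\chi Av|v)+(\chi w_v|w_v)$. They satisfy $2\sqrt\mu\,|dm|\le dq$. If $v\in H^{1/2}$, they are atomic, with masses $m_k$ and $q_k$ at $\sigma_k^2$.

\begin{prop}\label{rigid}
Suppose that $v$ traps a sequence, and write $a=a(v)$. There is $\omega\in\R$ such that
\begin{equation}\label{rel}
(2\delta\mu-\omega)\,dm=a\,dq .
\end{equation}
Moreover:
\begin{enumerate}
\item If $a=0$, then $dm=0$.
\item If $a\ne0$, then $\omega>4\delta Q$. The polynomial $G(\mu)=(2\delta\mu-\omega)^2-4|a|^2\mu$ has only simple roots, and it is negative at some $\mu_*>2Q$.
\item If $v\in H^{1/2}$ and $\sigma_k>0$, then $\ell_k\ne0$ and $\delta q_k-a\bar m_k\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
If $dm=0$, then $J(v)=0$ and $a=0$, and \eqref{rel} is trivial. Otherwise \eqref{rel} is \eqref{ratio} for the line \eqref{f1}.

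(i) Here $\delta=1$. The measure $dm$ is carried by one point and has total mass $J(v)=0$.

(ii) If $\delta=0$, integrating \eqref{rel} gives $\omega=\Omega(v)>0$, and any large $\mu_*$ works. If $\delta=1$, then $0=J(v)=a\int(2\mu-\omega)^{-1}dq$. As $\mu\ge2Q$, this forces $\omega>4Q$, and we take $\mu_*=\omega/2$.

(iii) If $a=0$, then $m_k=0$, so $|\ell_k|=q_k>0$ by Lemma \ref{eig}. Let $a\ne0$. Then $m_k\neq0$ by \eqref{rel}. Since $\delta\sum_k m_k=0$, \eqref{rel} also gives
\begin{equation}\label{ZP}
(2\delta\mu-\omega)Z=aP,\qquad\text{whence}\qquad|a|^2\Delta=G(\mu)ZZ^* .
\end{equation}
As the roots of $G$ are simple, $\Delta$ has a pole at $\sigma_k^2$. So $\ell_k\ne0$ by \eqref{Delta}. Finally, suppose that $\delta q_k=a\bar m_k$. Then $\delta=1$, and \eqref{rel} gives $2\mu_k-\omega=|a|^2$. Also $2\sqrt{\mu_k}\,|m_k|\le q_k=|a||m_k|$, so $|a|^2\ge4\mu_k$. Thus $\omega<0$, contradicting (ii).
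\end{proof}

\subsection{Splitting a singular value}

\begin{defn}
Let $\sigma_k>0$ be a singular value of $K_v$, where $v\in H^{1/2}_+$. A sequence of polynomials $v^n$ with $J(v^n)\ne0$ \emph{splits} $\sigma_k$ if $v^n\to v$ weakly in $H^{1/2}$, and if there are numbers $\varsigma_1^n\ne\varsigma_2^n$ tending to $\sigma_k$ and unit vectors $e_1^n,e_2^n$ such that, for $i=1,2$,
\[K_{v^n}e_i^n=\varsigma_i^ne_i^n,\qquad \big((\varsigma_i^n)^2+2Q(v^n)\big)\,|(v^n|e_i^n)|^2-|(w_{v^n}|e_i^n)|^2\longrightarrow\ell_k(v)/2 .\]
\end{defn}

\begin{lemma}\label{split}
For any $v\in H^{1/2}_+$, every $\sigma_k>0$ is split by some sequence. If $\dim F_k\ge2$, the sequence can be chosen to converge strongly in $H^{1/2}$.
\end{lemma}

\begin{proof}
Assume first that $\dim F_k\ge2$. Take $j$ and $\phi$ from Lemma \ref{eig}, and let $h=e^{i\vartheta}z^{2j+1}$. On $F_k^\R$ we have
\[\re(K_he|e)=\re\big(e^{-i\vartheta}\hat e(j)^2\big).\]
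By Lemma \ref{eig}, this quadratic form has one positive and one negative eigenvalue, and its kernel is orthogonal to $\phi$. The two corresponding unit eigenvectors therefore satisfy $|(\phi|e_1)|^2+|(\phi|e_2)|^2=1$. Up to sign, they depend continuously on $\vartheta$, and they are exchanged when $\vartheta$ increases by $\pi$. So we can choose $\vartheta$ such that both terms equal $1/2$.

Let $\varepsilon_n\downarrow0$, and take polynomials $v^n=v+\varepsilon_nh+o(\varepsilon_n)$ in $H^{1/2}$ with $J(v^n)\ne0$. First-order perturbation theory for the real self-adjoint operator $K_v$ gives eigenvectors $e_i^n\to e_i$ of $K_{v^n}$, with eigenvalues $\sigma_k+\varepsilon_n\re(K_he_i|e_i)+o(\varepsilon_n)$. This sequence splits $\sigma_k$.

In general, let $\Psi_\rho=z(z+\rho)/(1+\rho z)$ with $0<\rho<1$. By Lemma \ref{comp}, $v\circ\Psi_\rho$ is bounded in $H^{1/2}$, has the same $\ell_k$ as $v$, and has $\sigma_k$ as a multiple singular value. It tends to $v$ pointwise in the disc as $\rho\to1$, hence weakly in $H^{1/2}$. We apply the first case to it and take a diagonal sequence.
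\end{proof}

\begin{prop}\label{drift}
If $v\in H^{1/2}_+$ is a traveling wave and $v^n$ splits one of its singular values, then the solutions with data $v^n$ are not trapped by $v$.
\end{prop}

\begin{proof}
Suppose that they are trapped. Let $\phi,\alpha,\beta$ be as in Lemma \ref{eig} for $v$ and $\sigma_k$. Put $\mu_i'=\varsigma_i^2+2Q$, $e_i(t)=U(t)e_i$, $\alpha_i=(u|e_i(t))$ and $\beta_i=(w|e_i(t))$. By \eqref{lin}, $\dot\alpha_i=-iJ\beta_i$ and $\dot\beta_i=i\bar J\mu_i'\alpha_i$. In particular $\mu_i'|\alpha_i|^2-|\beta_i|^2$ is constant in time, so it equals $\ell_k/2+o(1)$.

At each time, choose $v'=e^{i\theta}v(e^{i\gamma}z)$ such that $u=v'+o(1)$ in $L^2$. Set $\phi'=\phi(e^{i\gamma}z)$ and $g_i=(\phi'|e_i(t))$. Let $\chi$ equal $1$ near $\sigma_k^2$ and vanish on the rest of the spectrum of $K_v^2$. Then $\chi u=e^{i\theta}\alpha\phi'+o(1)$ and $\chi w=\beta\phi'+o(1)$, so
\[(\alpha_i,\beta_i)=g_i\,(e^{i\theta}\alpha,\beta)+o(1).\]
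Since $\ell_k\ne0$ by Proposition \ref{rigid}, we get $|g_i|^2=1/2+o(1)$. Therefore $\phi'=g_1e_1(t)+g_2e_2(t)+o(1)$, and
\[\sigma_k|g_1^2+g_2^2|=|(K_{v'}\phi'|\phi')|+o(1)=|(K_v\phi|\phi)|+o(1).\]
It follows that $\re\big((g_1\bar g_2)^2\big)$ is constant up to $o(1)$.

We now show that the argument of $g_1\bar g_2$ nevertheless drifts. Let
\[\Gamma=\mu_1'\alpha_1\bar\alpha_2-\beta_1\bar\beta_2-(\mu_1'-\mu_2')\kappa\beta_1\bar\alpha_2=\ell_kg_1\bar g_2+o(1).\]
An exact computation, followed by \eqref{kappa}, gives
\begin{align*}
\dot\Gamma&=-(\mu_1'-\mu_2')\big[(\dot\kappa+iJ)\beta_1\bar\alpha_2+i\kappa\bar J(\mu_1'\alpha_1\bar\alpha_2+\beta_1\bar\beta_2)\big]\\
&=-i\eta(\mu_1'-\mu_2')\Big[\frac{\delta q_k-a(v)\bar m_k}{\ell_k}+o(1)\Big]\Gamma .
\end{align*}
By \eqref{rel} and Proposition \ref{rigid}(iii), the fraction is a nonzero real number. So for each large $n$, the argument of $\Gamma$ takes every value, while $|\Gamma|=|\ell_k|/2+o(1)$. This contradicts the fact that $\re(\Gamma^2)$ is constant up to $o(1)$.
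\end{proof}

\subsection{Instability in the energy space}

Let $v$ be $H^{1/2}$-orbitally stable, with $K_v$ of rank at least $2$, possibly infinite. We must show that $v$ has the form (b). By Lemma \ref{split} and Proposition \ref{drift}, all the $\sigma_k>0$ are simple. By Lemma \ref{comp} with $\Psi=z^N$, this excludes families (i) and (ii) with $N\ge2$. So $v$ is an equilibrium, and $\delta=1$.

For $\sigma_k>0$, write $v_k=\alpha_k\phi_k$ and $w_k=\beta_k\phi_k$, where $\phi_k$ is a unit vector of $F_k^\R$. Apply \eqref{ratio} to the lines \eqref{f2} and \eqref{f3}, with $\chi$ isolating $\sigma_k^2$. We find that
\begin{equation}\label{nu}
\mu_k-a\beta_k/\alpha_k\quad\text{is the same for all $k$ such that $\sigma_k>0$ and $\alpha_k\ne0$,}
\end{equation}
and likewise for $\mu_k(\bar a\alpha_k/\beta_k-1)$ when $\beta_k\ne0$. If $a=0$, then at most one $\alpha_k$ and at most one $\beta_k$ is nonzero. So $v$ has degree $2$. Moreover $Z=0$ by Proposition \ref{rigid}(i), and Lemma \ref{Zzero} gives (b).

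It remains to rule out $a\ne0$. After a rotation of $v$, we have $a>0$. Let $\mathcal I=\{k\mid q_k>0\}$, which may contain $\infty$. For $k\in\mathcal I$, \eqref{rel} shows that $v_k\ne0$ and $w_k=\xi_kv_k$, where $\xi_k$ is real and
\[(2\mu_k-\omega)\xi_k=a(\mu_k+\xi_k^2).\]
We parametrize this conic. Put $\varrho=a^2+2\omega>a^2$, and
\[\xi(\zeta)=\frac{\zeta+a}2,\qquad\mu(\zeta)=\frac{(\zeta+a)(a\zeta+\varrho)}{4\zeta},\qquad x(\zeta)=\mu(\zeta)-2Q,\qquad\zeta^*=\frac\varrho\zeta .\]
Then $(\xi_k,\mu_k)=(\xi(\zeta_k),\mu(\zeta_k))$ for distinct nonzero real numbers $\zeta_k$. We also have
\[\mu(\zeta^*)=\mu(\zeta),\qquad\xi(\zeta)\xi(\zeta^*)=\mu(\zeta),\qquad\xi(\zeta)+\xi(\zeta^*)=(2\mu(\zeta)-\omega)/a .\]
Up to an additive constant, $\mu-a\xi$ equals $a(\zeta^*-\zeta)/4$. So \eqref{nu} implies that $v$ has degree $2$ and that $\zeta_1\zeta_2=-\varrho$. In other words, $\zeta_1^*=-\zeta_2$ and $\zeta_2^*=-\zeta_1$.

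Consider the rational function
\[\Xi(\zeta):=Z(x(\zeta))-\xi(\zeta)V(x(\zeta))=\frac{\zeta+a}2-\frac2a\sum_{k\in\mathcal I}\frac{\|v_k\|^2\,\zeta}{\zeta-\zeta_k^*}.\]
By \eqref{ZP} and $P=W+\mu V$, we have $\Xi(\zeta)\Xi(\zeta^*)=Z^2-VW=x(\zeta)$. Hence $\Xi$ vanishes at $\zeta_1$ and $\zeta_2$. If $\infty\in\mathcal I$, it also has a double zero at $\zeta_0:=\zeta_\infty$. If $\infty\notin\mathcal I$, it vanishes at some root $\zeta_0$ of $x(\zeta)=0$. This accounts for all its $|\mathcal I|+1$ zeros, so
\[\Xi(\zeta)=\frac{h(\zeta)}2\,\frac{(\zeta-\zeta_1)(\zeta-\zeta_2)}{(\zeta+\zeta_1)(\zeta+\zeta_2)},\qquad h(\zeta)=\begin{cases}\zeta-\zeta_0&\text{if }\infty\notin\mathcal I,\\(\zeta-\zeta_0)^2/(\zeta-\zeta_0^*)&\text{if }\infty\in\mathcal I.\end{cases}\]
Since $\Xi(0)=a/2$, we have $h(0)=a$.

In the first case $\zeta_0=-a$, so $x(\zeta_0)=-2Q\neq0$, which is a contradiction. In the second case $\zeta_0^3=-a\varrho$, so $-\sqrt\varrho<\zeta_0<0$ and $\zeta_0^*<-\sqrt\varrho$. The function $x(\zeta)$ increases on $(-\infty,-\sqrt\varrho)$ and vanishes at $\zeta_0^*$. It is positive at $-\zeta_1$ and $-\zeta_2$, so both points lie to the right of $\zeta_0^*$, where $h\ge0$. The residues of $\Xi(\zeta)/\zeta$ at these two points are
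\[h(-\zeta_1)\frac{\zeta_1+\zeta_2}{\zeta_1-\zeta_2}\qquad\text{and}\qquad-h(-\zeta_2)\frac{\zeta_1+\zeta_2}{\zeta_1-\zeta_2},\]
so their product is nonpositive. But they are equal to $-2\|v_2\|^2/a$ and $-2\|v_1\|^2/a$, which are both negative. This contradiction proves Theorem \ref{stab} for $s=1/2$.

\subsection{Instability below the energy space}

Let $0\le s<1/2$, and suppose that $v$ is $H^s$-orbitally stable. We reach a contradiction in each of three cases.

\paragraph{The case $a(v)\ne0$.} Take $\mu_*$ from Proposition \ref{rigid}(ii), write $\mu_*=\sigma^2+2Q(v)$ with $\sigma>0$, and consider the data
\[v(r_nz)+\sigma\frac{(1-\rho_n^2)z}{1-\rho_nz},\qquad r_n,\rho_n\uparrow1,\]
with constant terms adjusted so that $J\ne0$. They are bounded in $BMO$ and tend to $v$ in $H^s$, so the solutions are trapped. The unit vector $\sqrt{1-\rho^2}/(1-\rho z)$ tends weakly to $0$ as $\rho\to1$, and $K_{v(r_n\cdot)}$ is compact. If $\rho_n\to1$ fast enough, these vectors are approximate eigenvectors, and the data have singular values tending to $\sigma$.

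Let $m(t)$ and $q(t)>0$ be the quantities $m_k$ and $q_k$ of the solution for this singular value. Projecting \eqref{av} onto the eigenspace, we obtain $\check m=m+o(q)$ such that
\[\tfrac d{dt}\check m=-i\eta\,(2\delta\mu_*m-aq+o(q)).\]
Up to $o(1)$, $a$ is one of the functionals $f$ in \eqref{f1}. So \eqref{ff} and \eqref{rel} give $\check a=a+o(1)$ with $\frac d{dt}\check a=-i\eta(\omega a+o(1))$. Put $I=\im(\overline{\check a}\,\check m)$. Using $2\sqrt{\mu_*}\,|m|\le q+o(q)$ and $G(\mu_*)<0$, we get for large $n$
\[\dot I\ge\eta q\Big(|a|^2-\frac{|a|\,|2\delta\mu_*-\omega|}{2\sqrt{\mu_*}}+o(1)\Big)\ge c_1\eta q\ge c_2\eta|I|,\]
with $c_1,c_2>0$. Thus $I$ is strictly increasing and unbounded on $\R$. This is impossible, since $q$ is bounded.

\paragraph{The case $a(v)=0$, $v\in H^{1/2}$.} Here $v$ is a nonzero equilibrium, so $K_v\ne0$. The sequence of Lemma \ref{split} converges to $v$ in $H^s$, and Proposition \ref{drift} gives the contradiction.

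\paragraph{The case $a(v)=0$, $v\notin H^{1/2}$.} We first show that $|v|$ is constant. Along a trapped sequence, $\dot\Omega=o(|J|)$, and $\dot u=O(|J|)$ in every $L^r$, $r<\infty$. Using \eqref{quad} and $w+\bar w=|u|^2+Q$, we find that in $L^2$
\[\frac d{dt}\Big[u+\frac{\bar Ju^2-2Jw}\Omega\Big]=-\frac{2i|J|^2}\Omega\big(\Pi(|u|^2u)+2Qu\big)+J^2C_1+\bar J^2C_2+o(|J|^2).\]
Here $C_1$ and $C_2$ are bounded, with time derivatives $O(|J|)$. We have $J^2C_1=\frac d{dt}\big(iJ^2C_1/(2\Omega)\big)+O(|J|^3)$, and similarly for $\bar J^2C_2$. By Ascoli's theorem, in the time variable $\tau=2\eta t$, a subsequence converges to a $C^1$ curve in $\cT(v)$ which solves $i\partial_\tau u=\Pi(|u|^2u)+2Qu$.

The projection of this curve onto finitely many Fourier modes is tangent to an orbit of $\T^2$. Hence there are real $\omega',c'$ such that $\Pi(|v|^2v)=\omega'v+c'Dv$; they are determined by any two nonzero modes of $v$. As $v\notin H^1$, we have $c'=0$. Then, as in \cite{GG1}, the real function $(|v|^2-\omega')|v|^2$ has only negative modes, so it vanishes. After rescaling, $v$ is an inner function, and $v(0)=J(v)=0$.

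We now transfer the instability of the equilibrium $z$ to $v$. By Lemma \ref{split} and Proposition \ref{drift}, there are smooth solutions $\varphi^n$ and times $t_n$ such that $\varphi^n(0)\to z$ weakly in $H^{1/2}$ and $\varphi^n(t_n)\wto\varphi\notin\cT(z)$. By \cite[Proposition 3.5]{T2}, composition with an inner function vanishing at $0$ maps solutions to solutions. So $\bar\zeta\varphi^n(t,\zeta v)$ solves \eqref{quad} for each $\zeta\in\T$. If $g_k^n$ are the Fourier coefficients of $\varphi^n(0)-z$, then
\begin{equation}\label{mean}
\int_\T\|\bar\zeta\varphi^n(0,\zeta v)-v\|_{H^s}^2\,d\zeta=\sum_{k\geq0}|g_k^n|^2\,\|v^k\|_{H^s}^2 .
\end{equation}
We claim that $\|v^k\|_{H^s}^2=o(k)$. This is clear for $s=0$. For $s>0$ and $k\geq1$, Parseval's formula gives
\[\|v^k\|_{H^s}^2\simeq\int_0^1\!\int_\T\big(1-|v(r\zeta)|^{2k}\big)\,d\zeta\,\frac{dr}{(1-r)^{1+2s}} .\]
Since $(1-|v|^{2k})/k\le1-|v|^2$, the claim follows by dominated convergence. Hence \eqref{mean} tends to $0$, and there are $\zeta_n\in\T$ such that $\bar\zeta_n\varphi^n(0,\zeta_nv)\to v$ in $H^s$. We may assume that $\zeta_n\to\zeta$.

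Stability now gives $\varphi(\zeta v(z))=e^{i\theta}v(e^{i\gamma}z)$ for some $\theta,\gamma$. Since $v$ preserves Lebesgue measure on $\T$, the function $\varphi$ is inner, and $\varphi(0)=0$. It is not a rotation, so Schwarz's lemma yields $|v(e^{i\gamma}z)|<|v(z)|$ almost everywhere in the disc. Integrating over the disc gives a contradiction. This proves Theorem \ref{stab} for $s<1/2$.

\section{Exponential growth and instability above the energy space}\label{secgrowth}

We now prove Theorem \ref{growth}. As $\cT(v)$ is bounded in $H^s$, it implies Theorem \ref{stab} for $s>1/2$. In view of the results quoted in the introduction, we only need the lower bound and the density.

\subsection{The lower bound}

Let $u$ be a rational solution with $J\ne0$, and suppose that $\ell_k=0$ for some $\sigma_k>0$. It suffices to consider $t\ge0$, because $\overline{u(-t,\bar z)}$ is also a solution.

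\paragraph{The zeros of $\Delta$.} By \eqref{lin}, the poles $x_1>\dots>x_d\ge0$ of $P$ do not depend on time. By Lemma \ref{eig}, $\sigma_k^2$ is one of them. Put $\mathcal D=\prod_j(x-x_j)$ and $\mathcal R=\mathcal D^2\Delta$. Since $\Delta\sim-4|J|^2/x$ at infinity, $\mathcal R$ is a real polynomial of degree $2d-1$, independent of time. By \eqref{Delta}, it is nonnegative at each $x_j$. It is nonpositive at the zero of $P$ in each interval $(x_{j+1},x_j)$, and negative at a large positive point.

These $2d$ points bound $2d-1$ closed intervals, and the roots of $\mathcal R$, counted with multiplicity, can be assigned one to each interval. This is clear if all the signs are strict, and follows in general by a small perturbation of $\mathcal R$. So the roots are real, and
\[r_1\ge x_1\ge r_2\ge r_3\ge x_2\ge\dots\ge r_{2d-1}\ge x_d\ge0 .\]
Let $\mathcal E$ be the closure of $\{x\in\R\mid\mathcal R(x)>0\}$. It is the union of $(-\infty,r_{2d-1}]$ and of those intervals $[r_{2j},r_{2j-1}]$ that are not reduced to a point. The open set $\mathcal O=\C\setminus\mathcal E$ is connected, and $\mathcal R$ has a holomorphic square root on it. We choose the root so that $y:=\sqrt{\mathcal R}/\mathcal D=2i|J|x^{-1/2}(1+O(1/x))$, with the principal branch of $x^{1/2}$.

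Write $\sigma_k^2=x_j$. Since $\ell_k=0$, formula \eqref{Delta} shows that $x_j$ is a multiple root of $\mathcal R$. Hence $j<d$ and $r_{2j}=r_{2j-1}=x_j$. Therefore $\sigma_k^2\in\mathcal O$.

\paragraph{A decaying solution of the linear system.} Set
\[\mathcal N=\begin{pmatrix}0&-iJ\\i\bar J\mu&0\end{pmatrix},\qquad\mathcal L=\begin{pmatrix}P&-2Z\\2\mu Z^*&-P\end{pmatrix}.\]
By \eqref{lin}, $\dot Z=-iJP$ and $\dot P=2i\mu(\bar JZ-JZ^*)$. In other words, $\dot{\mathcal L}=[\mathcal N,\mathcal L]$. Let $\Phi(t,x)$ solve $\dot\Phi=\mathcal N\Phi$ with $\Phi(0)=I$. It is entire in $x$, and $\mathcal L(t)\Phi(t)=\Phi(t)\mathcal L(0)$. The entries of $\mathcal D\mathcal L$ are polynomials in $x$, with coefficients bounded in time.

For real $x$, $\Phi$ preserves the Hermitian form $\diag(\mu,-1)$. If $\mu<0$, this gives $\|\Phi\|^2\le|\mu|+|\mu|^{-1}$. If $\mu>0$ and $\mathcal R>0$, the Hermitian matrix $\mathcal M=\mathcal D\diag(\mu,-1)\mathcal L$ has determinant $\mu\mathcal R>0$, so it is definite. It satisfies $\Phi^*\mathcal M(t)\Phi=\mathcal M(0)$, whence $\|\Phi\|^2\le\|\mathcal M(0)\|\,\|\mathcal M(t)\|/(\mu\mathcal R)$. Altogether,
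\begin{equation}\label{onE}
|\mu\mathcal R|\,\|\Phi(t,x)\|\le C(1+|x|)^C,\qquad x\in\mathcal E,\ t\ge0 .
\end{equation}

For $x\in\mathcal O$, define
\[X(t,x)=\mathcal D(x)\,\Phi(t,x)\begin{pmatrix}2Z(0,x)\\P(0,x)-y(x)\end{pmatrix}.\]
This function is holomorphic in $x$, and $\mathcal L(t)X=yX$. For large $|x|$ we have $Z=Jx^{-1}(1+O(1/x))$, uniformly in time. There $X_2=X_1(P-y)/(2Z)$, and so
\[\frac{\dot X_1}{X_1}=\frac{\dot Z}{2Z}+\frac{iJy}{2Z}=\frac{\dot Z}{2Z}-|J|\sqrt x+O(|x|^{-1/2}).\]
Consequently, for large $|x|$ and all $t\ge0$,
\begin{equation}\label{atinf}
|X(t,x)|\le C|x|^C\exp\big(t\,(-|J|\re\sqrt x+C|x|^{-1/2})\big).
\end{equation}

Fix a large integer $N$, and let $Y(t,x)=(1+\sqrt x)^{-N}\mu\mathcal R\,X(t,x)$. For each $t\geq 0$, it tends to $0$ as $|x|\to\infty$ by \eqref{atinf}. By \eqref{onE} and the maximum principle, it is bounded on $\mathcal O$, uniformly in $t\ge0$. By \eqref{atinf} again, $|Y|\le Ce^{-t}$ on a disc centered at a large positive number. The two-constants theorem then gives $|Y|\le Ce^{-\nu t}$ on a small circle around $\sigma_k^2$, for some $\nu>0$.

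Now $Y(t)=\Phi(t)Y(0)$, and $Y(0,\cdot)$ is not identically zero. Divide $Y$ by the highest power of $x-\sigma_k^2$ that divides $Y(0,\cdot)$, and apply the maximum principle inside the circle. We obtain a nonzero solution of $\dot X=\mathcal N(t,\sigma_k^2)X$ which is $O(e^{-\nu t})$.

As $\mathcal N$ has zero trace, Wronskians are constant, so every solution bounded on $t\geq0$ is a multiple of this one. By \eqref{lin}, $((\tilde u|e),(\tilde w|e))$ is a bounded solution for each $e$ in the initial eigenspace $F_k$. Hence
\[\varepsilon(t):=\|u_k(t)\|+\|w_k(t)\|\le Ce^{-\nu t}.\]

\paragraph{Escape to high frequencies.} Let $e$ be a unit vector in the eigenspace $F_k$ at time $t$. By \eqref{HK}, we have $|(e|u)|+|(e|1)|\le C\varepsilon$ and
\[(K^2-\sigma_k^2)S^*e=(e|u)S^*u-(e|1)S^*w .\]
The spectrum of $K^2$ does not depend on time, so $\dist(S^*e,F_k)\le C\varepsilon$. By induction, $\dist(S^{*j}e,F_k)\le Cj\varepsilon$, and therefore $|\hat e(j)|=|(S^{*j}e|1)|\le C(j+1)\varepsilon$. Splitting $e$ at frequency $N$ and using $KS^N=K_{S^{*N}u}$, we get
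\[\sigma_k=\|Ke\|\le CN^{3/2}\varepsilon+N^{1/2-s}\|u\|_{H^s}.\]
For large $t$, choose $N\simeq\varepsilon^{-2/3}$ so that the first term is at most $\sigma_k/2$. This yields $\|u(t)\|_{H^s}\ge C^{-1}e^{(2s-1)\nu t/3}$, which is the desired bound.

\subsection{Density}

Consider the functions $f=\sum_{j=1}^Nc_j(1-p_jz)^{-1}$, with $c_j\ne0$, distinct $p_j$ satisfying $0<|p_j|<1$, and $J(f)\ne0$. They are dense in $C^\infty_+$, so it suffices to approximate one of them. Let $E$ be the span of the $(1-p_jz)^{-1}$. It contains $f$ but not $1$. We have
\[K_{f+\varepsilon z}h=\sum_j\frac{c_jp_j\,\overline{h(\bar p_j)}}{1-p_jz}+\varepsilon\,\overline{h(0)} .\]
So the range of this operator is $E$ for $\varepsilon=0$, and $E\oplus\C1$ for $\varepsilon>0$. As $\varepsilon\downarrow0$, its smallest positive singular value $\sigma_\varepsilon$ is simple and tends to $0$. A corresponding unit eigenvector $e_\varepsilon$ tends, up to a phase, to a unit vector $e$ of $(E\oplus\C1)\ominus E$. We have $(f|e)=0$ and $(1|e)\ne0$.

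Adding a constant to a function does not change $K$. For $0\le\vartheta\le1$, let
\[u=f+\varepsilon z-\frac{(f+\varepsilon z|e_\varepsilon)}{(1|e_\varepsilon)}+\vartheta\sigma_\varepsilon .\]
Then $u\to f$ in $C^\infty_+$ as $\varepsilon\to0$, uniformly in $\vartheta$, and $(u|e_\varepsilon)=\vartheta\sigma_\varepsilon(1|e_\varepsilon)$. By \eqref{HK}, the conservation law attached to $\sigma_\varepsilon$ is
\[\ell=\sigma_\varepsilon^2\,|(1|e_\varepsilon)|^2\Big((2Q+\sigma_\varepsilon^2)\vartheta^2-|\vartheta\bar b+\sigma_\varepsilon|^2\Big).\]
It is negative for $\vartheta=0$. For $\vartheta=1$ and small $\varepsilon$ it is positive, because $|b|^2\le Q$ and $Q\to Q(f)>0$. So it vanishes for some $\vartheta$, and $J(u)\ne0$ by continuity. This completes the proofs of Theorems \ref{growth} and \ref{stab}. \qed

\noindent Statements from \cite{GG2,T1,T2,T3} are quoted, and numbered, as in the arXiv versions.

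\end{document}
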